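\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\title{Reconstructing Curved Polyhedra from Face Holonomies:\\ \large a Minkowski Theorem for Any Number of Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Minkowski theorem for convex polyhedra with any number of faces in the three-sphere and in hyperbolic space. Such a theorem was conjectured by Haggard, Han and Riello, who treated tetrahedra. Suppose that $L$ nontrivial rotations multiply to the identity and generate a dense subgroup of $\SO$. If $L\ge7$, they are always the Levi-Civita holonomies, along a suitable system of paths, around the faces of a compact convex polyhedron with exactly $L$ faces. For $4\le L\le6$ the same is true when their mapping class group orbit is infinite, unless $L=5$ and at least four of them are half-turns. Examples show that none of these hypotheses can be dropped. A linear inequality in the rotation angles decides whether the polyhedron can be taken spherical; otherwise it is hyperbolic, and never two-sheeted. It is determined by its combinatorial type, the paths, and the rotations with their oriented axes.
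\end{abstract}

\section{Introduction}

Minkowski showed in 1897 that a convex Euclidean polyhedron can be recovered from the areas and outward normals of its faces. Apart from non-degeneracy, the only constraint on these data is that the area vectors add up to zero \cite{Min,Alex}. In a curved space, vectors at different points cannot be added. In 2015, Haggard, Han and Riello \cite{HHR} replaced each area vector by the holonomy around the corresponding face, and the vanishing sum by the closure equation
\begin{equation}\label{closure}
O_L\cdots O_1=\E,\qquad O_\ell\in\SO .
\end{equation}
For $L=4$ and a fixed system of paths, they reconstructed from a non-degenerate solution a tetrahedron in $\rmS^3$ or $\rmH^3$, allowing it to extend through infinity onto a second hyperbolic sheet. They conjectured that a similar construction exists for general polyhedra. Their theorem has since served as the basis for a quantization \cite{HHP}, and Liu and Pan have recently proved an analogue in de Sitter and anti-de Sitter space \cite{LP}. To our knowledge, all existing reconstruction theorems of this kind concern tetrahedra.

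In this paper we treat every $L\ge4$. For $L>4$ the combinatorial type is not known in advance, so there is no preferred system of paths, and we make the paths part of the output. With this understanding we determine exactly which solutions of \eqref{closure} with dense image and infinite mapping class group orbit come from compact convex polyhedra (Theorem~\ref{main} and Proposition~\ref{limits}). For $L\ge7$, every solution with dense image does. For $L=4$ our result complements that of \cite{HHR}: the paths are no longer prescribed, and in exchange the tetrahedron is always an ordinary one.

Several earlier works enter the argument. The Gau{\ss} image of a polyhedron is a spherical cone surface, characterized by Alexandrov \cite{Alex} and by Rivin and Hodgson \cite{RH}; see \cite{FI} for its relation to Minkowski's theorem. The holonomy of this surface is the solution of \eqref{closure}. Realizability is therefore an open condition invariant under the mapping class group, and results on orbit closures \cite{Gol,GT,BM} spread it from one solution to the others. This way of realizing holonomies is known for other geometric structures, see for instance \cite{LF}.

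The problem is thereby reduced to finding \emph{one} polyhedron with prescribed face areas. In $\rmS^3$ this follows from work of Troyanov and of Luo and Tian \cite{Tro,LT}. In $\rmH^3$ the closest results we know are the necessary conditions, and the sufficient conditions for tetrahedra, of Abrosimov, Makai, Mednykh, Nikonorov and Rote \cite{AMMNR}. Mondello and Panov \cite{MP} construct cone surfaces with prescribed angles, but without the condition on closed geodesics that a hyperbolic polyhedron requires. Constructing the hyperbolic polyhedra is the main work of this paper.

The paper has two parts. The first explains the strategy and settles the spherical case (Section~\ref{strategy}), builds the hyperbolic polyhedra (Sections~\ref{first}--\ref{criterion}), and ends with the theorem (Section~\ref{thm}). The second examines its hypotheses (Section~\ref{sharp}). A summary and some open questions follow.

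\part{Minkowski's theorem for curved polyhedra}

\section{General strategy and the spherical case}\label{strategy}

Let $M_{+1}=\rmS^3$ and $M_{-1}=\rmH^3$, both oriented. A \emph{polyhedron} will be compact and convex, with non-empty interior, and in the spherical case contained in an open hemisphere.

Fix a sphere $\Sigma$ with $L$ punctures and standard generators $\gamma_\ell$ of its fundamental group, with $\gamma_L\cdots\gamma_1=1$. A \emph{marking} of a polyhedron $P$ with $L$ faces is an orientation-preserving homeomorphism from $\Sigma$ onto $\partial P$ with one interior point of each face removed. This punctured boundary retracts onto the one-skeleton. A marking therefore labels the faces, and turns $\gamma_\ell$ into an edge path that runs from a base vertex to the $\ell$-th face, goes once around it, and returns. The simple paths of \cite{HHR} are an example. Two markings with the same labels differ by an element of the pure mapping class group $\Gamma$ of $\Sigma$.

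For $P\subset M_\kappa$, the Levi-Civita and spin holonomies along $\gamma_\ell$ are, by Gau{\ss}--Bonnet,
\[
O_\ell=\exp(\kappa a_\ell\, n_\ell\cdot\vec J),\qquad H_\ell=\exp(\kappa a_\ell\, n_\ell\cdot\vec\tau).
\]
Here $a_\ell$ is the area of the face, $n_\ell$ is its outward normal transported to the base vertex, and $\vec J$, $\vec\tau=-\frac{\mathrm i}{2}\vec\sigma$ are the usual generators. Both families multiply to the identity. We call a solution of \eqref{closure} a \emph{closure}, and say that $P$ \emph{realizes} it if it is obtained in this way for some marking and frame.

For $a\in(0,2\pi)^L$, let
\[
\mathcal X_a=\{(H_\ell)\in\SU^L:\ \Tr H_\ell=2\cos(a_\ell/2),\ H_L\cdots H_1=\E\}/\text{conjugation}.
\]
The spin holonomy of a polyhedron with areas $a$ lies in $\mathcal X_a$ for either sign of $\kappa$. The irreducible classes form a symplectic manifold of dimension $2L-6$. We use three facts about the action of $\Gamma$.
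\begin{itemize}
\item[(D1)] It is ergodic on $\mathcal X_a$ for the symplectic measure \cite{Gol}.
\item[(D2)] If the $H_\ell$ generate a dense subgroup of $\SU$ and their orbit is infinite, then the orbit is dense in $\mathcal X_a$ (\cite[Theorem J]{GT}; see also \cite[\S1.2]{BFM}).
\item[(D3)] If $L\ge7$, no $H_\ell$ is central, and the $H_\ell$ generate a Zariski dense subgroup of $\mathrm{SL}(2,\mathbb C)$, then their orbit is infinite (\cite{BM}, completing \cite{LLL}). This applies to dense subgroups of $\SU$.
\end{itemize}

At a vertex of $P$, the outward unit normals of the supporting planes form a convex spherical polygon. Gluing these polygons by parallel transport along the edges gives the \emph{Gau{\ss} image} $G(P)$. It is a sphere with a metric of curvature one, with a cone point of angle $2\pi-\kappa a_\ell$ for each face. By construction its holonomy is the closure $(O_\ell)$. For $\kappa=1$ it is the boundary of the polar polyhedron. The following facts are classical.
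\begin{itemize}
\item[(G1)] A spherical cone metric on $\rmS^2$ is the Gau{\ss} image of a polyhedron in $\rmH^3$ if and only if all cone angles and the lengths of all closed geodesics exceed $2\pi$. The polyhedron is unique up to isometry \cite{RH}.
\item[(G2)] A spherical cone metric on $\rmS^2$ with at least three cone points, all of angle less than $2\pi$, is either the boundary of a polyhedron in $\rmS^3$ or a doubly covered convex polygon. This realization is unique up to isometry \cite{Alex}.
\item[(G3)] Let $a\in(0,2\pi)^L$, with $\sum a_\ell<4\pi$ and each $a_\ell$ less than the sum of the others. Then the Riemann sphere carries a conformal spherical metric with cone angles $2\pi-a_\ell$ at any $L$ given distinct points \cite{Tro,LT}.
\end{itemize}

\begin{lemma}\label{transfer}
Suppose that some polyhedron $P\subset M_\kappa$ has face areas $a\in(0,2\pi)^L$. Then almost every point of $\mathcal X_a$, and every point with dense $\Gamma$-orbit, projects to a closure realized by a polyhedron in $M_\kappa$ with face areas $a$.
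\end{lemma}

\begin{proof}
Let $\rho$ be the spin holonomy of $P$ for some marking. It is irreducible, because two adjacent faces give nontrivial rotations about different axes. The realized points form a $\Gamma$-invariant set. By (D1), it suffices to show that this set contains a neighbourhood of $\rho$.

Triangulate the polygons of $G(P)$ by diagonals, and develop the universal cover of the punctured surface into $\rmS^2$. The vertices of the triangles go to points $\rho(g)n_\ell$ with $g\in\pi_1\Sigma$. Let $\rho'\in\mathcal X_a$ be close to $\rho$, and write $\rho'(\gamma_\ell)=\exp(\kappa a_\ell n'_\ell\cdot\vec\tau)$ with $n_\ell'$ close to $n_\ell$. The points $\rho'(g)n'_\ell$ span an equivariant family of nearby triangles. These glue to a cone metric whose holonomy is the projection of $\rho'$. Its cone angles are close to the old ones and congruent to them modulo $2\pi$, hence equal to them.

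It remains to see that this metric is a Gau{\ss} image for $\rho'$ close enough to $\rho$. Suppose not, and take a sequence of counterexamples converging to $G(P)$. If $\kappa=-1$, each has a closed geodesic of length at most $2\pi$, by (G1). The metrics are locally CAT(1) on a uniform scale, so these geodesics minimize length on a uniform scale. A subsequence then converges to a closed geodesic of $G(P)$ of length at most $2\pi$, which is impossible. If $\kappa=1$, each counterexample is a doubly covered polygon, by (G2). A subsequence of the polygons converges, so $G(P)$ is also a doubly covered polygon. This contradicts the uniqueness in (G2).
\end{proof}

\begin{lemma}\label{sph}
If $L\ge4$ and $a$ is as in \textnormal{(G3)}, there is a polyhedron in $\rmS^3$ with face areas $a$.
\end{lemma}

\begin{proof}
Apply (G3) to points that do not lie on a circle. The metric is not a doubly covered polygon, since the exchange of the two sheets would be an anticonformal involution fixing all the points. By (G2) it bounds a polyhedron, whose polar has face areas $a$.
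\end{proof}

\section{A first look at the hyperbolic case}\label{first}

We shall obtain hyperbolic polyhedra from degenerate ones, whose areas can be computed. The following notion controls this passage. Call $a\in\mathbb R_{>0}^L$ \emph{stable} if some closed ball $N$ centred at $a$ has this property: for every $\delta>0$ there is a continuous family $P(b)$, $b\in N$, of polyhedra in $\rmH^3$ with $L$ labelled faces, whose area vector $F(b)$ satisfies $|F(b)-b|<\delta$.

\begin{lemma}\label{stable}
A stable vector is the area vector of a polyhedron in $\rmH^3$. It remains stable when one entry is replaced by two positive numbers with the same sum.
\end{lemma}

\begin{proof}
If $\delta$ is less than the radius of $N$, then $b\mapsto a+b-F(b)$ maps $N$ to itself. At a Brouwer fixed point, $F(b)=a$.

For the second claim, work in the Klein model. Let the face to be split lie in the plane $f=0$, with $f$ affine and $f\le0$ on the polyhedron. Choose an affine function $g$, non-constant on this plane, whose zero set divides the area of the face in the required ratio. Since the parameters range over a ball, $f$ and $g$ can be chosen continuously. Intersect the polyhedron with $\{f+\epsilon g\le0\}$. As $\epsilon\to0$, the old and the new face converge to the two parts, and the other faces converge to what they were, uniformly in the parameters.
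\end{proof}

Let $(x,y,z)$ be upper half-space coordinates and put $v=x^2+y^2+z^2$. In the coordinates $(x,y,v)$, hyperbolic space is the region $v>x^2+y^2$, and its planes are affine planes. A convex polygon $K$ in the open unit disc gives a pyramid $\Pi(K)=K\times[1,\infty)$ with ideal apex. Its base is the lift of $K$ to the unit hemisphere, which is isometric to $K$ in the Klein metric.

Two area formulas will be used. A triangle with a vertex at $z=\infty$ has area $\lambda$ equal to the angle that the opposite side subtends on its semicircle. If that side has horizontal extent $l$ and endpoints at heights $z,z'$, then
\begin{equation}\label{lateral}
\tan(\lambda/2)=l/(z+z').
\end{equation}
Next, consider a quadrilateral with a base of length $2\xi$ and two legs perpendicular to it, of signed lengths $h,h'$. Put $\mu=\tanh\xi$, $\tanh h=\sin(m+d)$ and $\tanh h'=\sin(m-d)$. Its signed area is $2\omega$, where
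\begin{equation}\label{birect}
\tan\omega=\mu\tan m .
\end{equation}
Indeed, the summit angle at the leg $h$ has cotangent $(\sinh h\cosh2\xi-\cosh h\tanh h')/\sinh2\xi$. The two summit angles are therefore $\pi/2-\omega\mp\arctan(\tan d/\mu)$.

\section{Pyramids with a blade}\label{blade}

Let $K$ be a trapezoid with top side on $y=\sin(\eta+\zeta)$ and bottom side on $y=-\sin(\eta-\zeta)$, where $\eta>0$ and $\eta+|\zeta|<\pi/2$. Its right side joins the top at $x=\cos(\eta+\zeta)\sin(m_A+d_A)$ to the bottom at $x=\cos(\eta-\zeta)\sin(m_A-d_A)$. Its left side is given in the same way, with $-x,m_B,d_B$. We call the parameters \emph{admissible} if $|m_i\pm d_i|<\pi/2$ and the numbers
\[
\lambda_C=m_A+m_B+d_A+d_B,\qquad \lambda_D=m_A+m_B-d_A-d_B
\]
are positive. These are the areas of the faces of $\Pi(K)$ over the top and the bottom side. Put $\Delta=\lambda_C-\lambda_D$. Let $A$, $B$, $E$ be the areas of the right face, the left face and the base.

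The line $x=0$ is the common perpendicular of the top and bottom lines. So \eqref{birect} gives $E=2\omega_A+2\omega_B$, where $\tan\omega_i=\mu\tan m_i$ and $\mu=\sin\eta/\cos\zeta<1$. On the right side, omitting the index $A$,
\begin{align*}
z+z'&=2\cos\eta\cos\zeta\cos m\cos d+2\sin\eta\sin\zeta\sin m\sin d,\\
l^2+(z+z')^2&=4\cos^2\zeta\cos^2m+4\sin^2\eta\sin^2m .
\end{align*}
Hence \eqref{lateral} gives $\cos(A/2)=\cos\eta\cos\omega\cos d+\sin\zeta\sin\omega\sin d$. Introduce
\[
p=\tfrac12(\cos\eta+\sin\zeta),\quad q=\tfrac12(\cos\eta-\sin\zeta),\quad r_i=\omega_i+d_i,\quad s_i=\omega_i-d_i .
\]
The formulas become
\begin{equation}\label{core}
\begin{aligned}
\cos(A/2)&=p\cos s_A+q\cos r_A, &\qquad r_A+r_B&=(E+\Delta)/2,\\
\cos(B/2)&=p\cos s_B+q\cos r_B, & s_A+s_B&=(E-\Delta)/2 .
\end{aligned}
\end{equation}
Conversely, any $p,q>0$ with $p+q<1$ determine $\eta$ and $\zeta$. When $q\to0$ with $p$ bounded away from $1$, we have $\mu\to1$, and so $m_i-\omega_i\to0$.

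\begin{lemma}\label{trapezoid}
Let $0<A,B<\pi$ and $S>E$. Assume either
\begin{itemize}
\item[\textnormal{(a)}] $|A-B|<E-\Delta<A+B$ and $0<E+\Delta<2\pi$, or
\item[\textnormal{(b)}] $A=B$ and $0<E=\Delta<\pi$.
\end{itemize}
Then every quadruple near $(A,B,E,\Delta)$ is attained by an admissible trapezoid with $\lambda_C+\lambda_D<S$, depending continuously on the quadruple. The same holds near $(A,B,E,-\Delta)$.
\end{lemma}

\begin{proof}
(a) Put $g=(E-\Delta)/2$, $r_A=r_B=(E+\Delta)/4$, $s_A=g/2+\theta$ and $s_B=g/2-\theta$. Write $c_A=\cos(A/2)-q\cos r_A$, and similarly $c_B$. Then \eqref{core} reads
\[
p\cos\theta=\frac{c_A+c_B}{2\cos(g/2)},\qquad p\sin\theta=\frac{c_B-c_A}{2\sin(g/2)} .
\]
For small $q$ this determines $p>0$ and $|\theta|<\pi/2$ continuously. At $q=0$,
\[
(1-p^2)\sin^2g=\Big(\cos\tfrac{A-B}2-\cos g\Big)\Big(\cos g-\cos\tfrac{A+B}2\Big)>0,
\]
so $p<1$. Also $\cos s_i=c_i/p>0$, so $|s_i|<\pi/2$. At $q=0$ we have $m_i+d_i=r_i$, $m_i-d_i=s_i$, $\lambda_C=(E+\Delta)/2$ and $\lambda_D=(E-\Delta)/2$. Thus admissibility and $\lambda_C+\lambda_D<S$ hold at $q=0$. They persist for a fixed small $q>0$ and nearby quadruples.

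(b) Put $s_A=s_B=(E-\Delta)/4$, $r_A=(E+\Delta)/4+\theta$ and $r_B=(E+\Delta)/4-\theta$. For fixed $q>0$, the equation
\[
\cos(B/2)-\cos(A/2)=2q\sin\tfrac{E+\Delta}4\,\sin\theta
\]
determines $\theta$ continuously near the given quadruple, and then \eqref{core} determines $p$. At the given quadruple, $\theta=0$ and $\omega_i=d_i=E/4$. Since $\mu<1$, we have $m_i>d_i$, so $\lambda_D>0$. As $q\to0$, we have $p\to\cos(A/2)$ and $m_i\to E/4<\pi/4$. So all the required inequalities hold for small $q$. With $q$ fixed, they persist for nearby quadruples.

The last claim follows by reflecting $y$.
\end{proof}

We now replace the ideal apex by a thin ``blade'', close to a doubly covered polygon. It adds the same area to the top and the bottom face, and it can carry any number of further faces.

\begin{lemma}\label{groups}
Suppose the entries of $a$ can be divided into five non-empty groups with sums $A,B,C,D,E$, so that every entry in the group $C$ is at most $\pi$ and, with $\Delta=|C-D|$,
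\begin{equation}\label{five}
\Delta\le B\le A\le E\le\pi,\qquad A<\pi,\qquad E<A+B+\Delta,\qquad E<C+D .
\end{equation}
Then $a$ is stable.
\end{lemma}

\begin{proof}
By Lemma~\ref{stable} we may assume that $A,B,D,E$ are single entries. Let $C_1,\dots,C_n$ be the entries of the group $C$. If $E=A$ and $\Delta=B$, interchange the names $B$ and $E$; then case (b) of Lemma~\ref{trapezoid} applies. Otherwise $A-B<E-\Delta$, and case (a) applies. For all vectors in a small ball around $a$ we thus get a trapezoid $K$ with the prescribed $A,B,E$, and with
\[
t:=C-\lambda_C=D-\lambda_D>0 .
\]
Put $t_j=C_jt/C$. Since $t<C$, we have $t_j<\pi$ if the ball is small. All the choices below depend continuously on the vector, and all estimates are uniform over the ball.

\emph{The polyhedron.} Write $K=\{-w_2\le y\le w_1,\ f_B(y)\le x\le f_A(y)\}$ with $f_A,f_B$ affine, and put $w=w_1+w_2>0$. Cut the top side at points $x_1<\dots<x_{n-1}$ so that the $j$-th piece of the face above it has area $C_j-t_j$. Set
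\[
X_0=0,\qquad X_j=X_{j-1}+2\tan(t_j/2).
\]
Let $\phi(X)=\max_j(\alpha_jX+\beta_j)$ be the piecewise linear interpolant of $X^2+1$ at these points. Choose constants $c_j$ such that $\max_j(\alpha_jx+c_j)$ has its breaks at $x_1,\dots,x_{n-1}$. Define $P_\epsilon$ by the $n+4$ linear inequalities
\begin{gather*}
v\ge1,\qquad f_B(y)\le x\le f_A(y)+\epsilon X_nv,\\
-w_2\le y\le w_1-\epsilon w\max_j(\alpha_jx+c_j+\epsilon\beta_jv).
\end{gather*}
On $P_\epsilon$ we have $x=\epsilon vX'+O(1+|y|)$ for some $X'\in[0,X_n]$. Since $\phi(X')\ge1$, the maximum is at least $\epsilon v-O(1+|y|)$. The last line therefore gives, for small $\epsilon$,
\begin{equation}\label{bounds}
y=O(1),\qquad \epsilon^2v=O(1),\qquad x=O(1+\epsilon v).
\end{equation}
Fix a large $M$ and divide $P_\epsilon$ into three regions.

\emph{The region $v\le M$.} As $\epsilon\to0$, this region converges to the corresponding part of $\Pi(K)$. The $j$-th top face converges to the $j$-th piece of the top face of the pyramid, and the other faces converge to their counterparts.

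\emph{The region $v\ge1/(M\epsilon^2)$.} Apply the isometry
\[
(X,Y,V)=\Big(\frac{x}{\epsilon v},\frac{y}{\epsilon v},\frac1{\epsilon^2v}\Big).
\]
The region becomes $V\le M$. In the variables $(X,Y/\epsilon,V)$ its inequalities converge to
\[
0\le X\le X_n,\qquad -w_2V\le Y/\epsilon\le w_1V-w\phi(X).
\]
So the region collapses onto the part $V\le M$ of the polygon
\[
Q=\{Y=0,\ 0\le X\le X_n,\ V\ge\phi(X)\}.
\]
The bottom face converges to this part of $Q$, the $j$-th top face to the strip $X_{j-1}\le X\le X_j$ in it, and the right and left faces to segments. The finite vertices of $Q$ are at height one in the upper half-space. By \eqref{lateral}, the full $j$-th strip of $Q$ has area $t_j$.

\emph{The neck $M\le v\le1/(M\epsilon^2)$.} By \eqref{bounds}, the distance to the geodesic $x=y=0$ is $O(v^{-1/2}+\epsilon v^{1/2})$ here. A slice $2^i\le v\le2^{i+1}$ has bounded length along this geodesic. Each face meets it in a convex set whose area is at most a constant times that distance. Summing over the slices, the faces have area $O(M^{-1/2})$ in the neck.

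In the first two regions the limits are compact subsets of $\rmH^3$, so the areas converge. It follows that $P_\epsilon$ is a compact polyhedron in $\rmH^3$ for small $\epsilon$. Letting $\epsilon\to0$ and then $M\to\infty$, its face areas tend uniformly to $A$, $B$, $E$, $\lambda_D+t=D$ and $(C_j-t_j)+t_j=C_j$.
\end{proof}

\section{Prisms with faces of area $\pi$}\label{prisms}

Lemma~\ref{groups} needs two groups of area less than $\pi$. When many entries equal $\pi$, we use prisms instead.

\begin{lemma}\label{prism}
Let $k\ge3$ and $0<T,T'<(k-2)\pi\le T+T'$. Then $(\pi,\dots,\pi,T,T')$, with $k$ entries $\pi$, is stable.
\end{lemma}

\begin{proof}
Take a $k$-gon inscribed in a circle, with sides $2\xi_i$. At its vertices erect perpendiculars to its plane, of length $h$ on one side and $h'$ on the other. Their endpoints span a prism. The top face has half-sides $\xi_i^+$ with $\sinh\xi_i^+=\sinh\xi_i\cosh h$, and similarly for the bottom face. By \eqref{birect}, the $i$-th lateral face has area
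\begin{equation}\label{sacc}
2\arctan(\tanh\xi_i\sinh h)+2\arctan(\tanh\xi_i\sinh h').
\end{equation}
For a regular polygon put $s=\sinh\xi$, $S=s\cosh h$ and $S'=s\cosh h'$. The lateral area is then
\[
2\arctan\sqrt{\frac{S^2-s^2}{1+s^2}}+2\arctan\sqrt{\frac{S'^2-s^2}{1+s^2}} .
\]
It has negative derivative in $s$, and is less than $\pi$ at $s=\min(S,S')$. So it takes the value $\pi$ provided $SS'>1$.

The regular $k$-gons of areas $T,T'$ have interior angles $\alpha,\alpha'$ with $T=(k-2)\pi-k\alpha$ and $\sin(\alpha/2)=\cos(\pi/k)/\sqrt{1+S^2}$, and likewise for $T'$. The hypothesis says $\alpha+\alpha'\le\pi-2\pi/k$. Hence
\[
\sin^2\tfrac\alpha2+\sin^2\tfrac{\alpha'}2<\sin^2\tfrac{\alpha+\alpha'}2\le\cos^2\tfrac\pi k ,
\]
which gives $SS'>1$. So a regular prism has the required areas.

Near it, $(\xi_1,\dots,\xi_k,h,h')$ are smooth parameters. The symmetric variations, described by $(s,S,S')$, change the common lateral area, $T$ and $T'$ independently. By cyclic symmetry, variations with $\sum\D\xi_i=\D h=\D h'=0$ fix $T$ and $T'$ to first order. By \eqref{sacc}, they change the $i$-th lateral area by a fixed non-zero multiple of $\D\xi_i$. The area map is thus a local diffeomorphism, which implies stability.
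\end{proof}

One vector needs a separate construction.

\begin{lemma}\label{seven}
There is a polyhedron in $\rmH^3$ with seven faces, all of area $\pi$.
\end{lemma}

\begin{proof}
For a convex polygon $K$ in the open unit disc and $0<c<1$, consider the prism $\sqrt{1-c^2}\,K\times[-c,c]$ in the Klein ball. Its top and bottom are isometric to the base of $\Pi(K)$. Consider a side of $K$ at Euclidean distance $p$ from the origin, with points $u$ and Euclidean arclength $s$. The corresponding lateral face has area
\[
\int\frac{2c\sqrt{1-(1-c^2)p^2}}{1-(1-c^2)|u|^2}\,\frac{\D s}{\sqrt{1-|u|^2}} .
\]
As $c\to1$, this tends uniformly to twice the area $\int\D s/\sqrt{1-|u|^2}$ of the corresponding face of $\Pi(K)$.

Let $K$ have vertices $(\pm x_1,-b)$, $(\pm x_2,y)$ and $(0,c)$. By symmetry the prism has four different face areas. As $c\to1$, they converge locally uniformly to a smooth map $F(x_1,x_2,y,b)$, computed from the pentagon with ideal vertex $(0,1)$. By the fixed point argument of Lemma~\ref{stable}, it suffices to find a point where $F=(\pi,\pi,\pi,\pi)$ and $\D F$ is invertible.

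Take $x_1=x_2=y=1/2$ and $b=1/\sqrt2$. Every side satisfies $l=z+z'$, so by \eqref{lateral} the three lateral components of $F$ equal $\pi$. The pentagon consists of a rectangle of area $2\arcsin(1/\sqrt3)+2\arcsin(1/3)$ and a triangle of area $2\arcsin(1/\sqrt3)$. These add up to $\pi$.

Now take a vector in the kernel of $\D F$. For the bottom side and the upper sides, $l=z+z'$ reads $2x_1^2+b^2=1$ and $x_2^2=y-y^2$. This gives $\D x_1=-\D b/\sqrt2$ and $\D x_2=0$. For the vertical sides it then gives $(1+1/\sqrt2)(\D y+\D b)=0$. The variation of the area of the pentagon is the boundary integral of the normal displacement times $(1-|u|^2)^{-3/2}$. The bottom side contributes $-4\,\D y$, the two vertical sides $(8-4\sqrt2)\,\D y$, and the two upper sides $2\sqrt2\,\D y$. The sum is $(4-2\sqrt2)\,\D y$, so $\D y=0$ and the vector vanishes.
\end{proof}

\section{Spherical or hyperbolic? The total area criterion}\label{criterion}

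Let the rotations of a closure have angles $\varphi_\ell\in(0,\pi]$, and lift them to $\SU$ with traces $2\cos(\varphi_\ell/2)$. If the lifts multiply to the identity, put $a_\ell=\varphi_\ell$. Otherwise change the sign of one lift with the largest angle, and put $a_\ell=2\pi-\varphi_\ell$ for that index only. We call the $a_\ell$ the \emph{reduced areas} of the closure. The lifts define a point of $\mathcal X_a$, and no other closing lift has a smaller sum $\sum a_\ell$. Any two reduced areas add up to at most $2\pi$, and $a_\ell=\pi$ exactly when $O_\ell$ is a half-turn.

The Gau{\ss} image of a spherical polyhedron has area $4\pi$ minus the total face area. A closure can therefore be realized in $\rmS^3$ only if $\sum a_\ell<4\pi$. The next result covers the complementary range.

\begin{proposition}\label{hyp}
Let $a_1\ge\dots\ge a_L>0$, with $a_1+a_2\le2\pi$ and $\sum a_\ell\ge4\pi$. Let $\nu$ be the number of entries equal to $\pi$, and assume $L\ge6$ if $\nu\ge4$. Then there is a polyhedron in $\rmH^3$ with face areas $a_\ell$, except that for $\nu\ge4$ up to two of them may be $2\pi-a_\ell$ instead.
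\end{proposition}

\begin{proof}
By Lemma~\ref{stable} we may merge entries, that is, replace two of them by their sum. We first describe a rule for forming groups. Suppose $b_1\ge\dots\ge b_n$ satisfy
\begin{equation}\label{rule}
n\ge5,\qquad b_2<\pi,\qquad b_3+b_4>b_2,\qquad b_4+\dots+b_n\ge b_1 .
\end{equation}
Take $E=b_2$, $A=b_3$, $B=b_4$, and put $b_1$ in the group $D$. Then put $b_5,\dots,b_n$ in turn into whichever of $C$ and $D$ is currently smaller. If $C$ never catches up with $D$, the last inequality in \eqref{rule} gives $D-C\le b_4$. If it does, then $|C-D|\le b_5$ from that moment on. So the hypotheses of Lemma~\ref{groups} hold.

\emph{Case $\nu\le1$.} Here $a_2<\pi$. As long as two entries other than the first two have sum at most $a_2$, merge them. In the resulting ordered list, $b_1=a_1$ and $b_2=a_2$. We have $n\ge5$, because $a_1+3a_2<4\pi$. We have $b_3+b_4>b_2$, because the merging has stopped. Finally, $2b_1+b_2+b_3\le4\pi\le\sum b_i$. So \eqref{rule} holds.

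\emph{Case $\nu\ge2$.} Now all entries are at most $\pi$. Set aside entries $\pi$ in pairs until at most one is left.

Suppose first that the remaining list is non-empty and its largest entry is less than the sum of the others. As long as it has at least five entries and the two smallest have sum less than $\pi$, merge those two. The merged entry is at most $2/5$ of the total, so the inequality is preserved. Call the resulting ordered list $b_1\ge\dots\ge b_n$. If $n\ge5$, any two entries have sum at least $\pi$, so \eqref{rule} holds and we form the groups as above. If $n\le4$, take $E=b_1$, $A=b_2$, $B=b_3$, and put $b_4$, if it exists, in $D$. In both situations, add one member of each pair set aside to $C$ and the other to $D$. Then $C+D\ge2\pi>E$, and Lemma~\ref{groups} applies.

Suppose next that the remaining list does not have this property. Let $c_1\ge c_2\ge\dots$ be the entries less than $\pi$, with $c_1=0$ if there are none, and put $w=c_2+c_3+\cdots$. Then $c_1+w\le\pi$ for odd $\nu$, and $w\le c_1$ for even $\nu$. In particular $w<\pi$. Since the total is at least $4\pi$, the value $\nu=2$ is impossible, and $\nu=3$ forces $c_1+w=\pi$. By hypothesis, $c_2>0$ if $\nu=4$, and $c_1>0$ if $\nu=5$. The case $\nu=L=7$ is Lemma~\ref{seven}. In all other cases, keep $k$ entries $\pi$ and merge the rest into $T$ and $T'$ as follows:
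\[
\begin{array}{c|c|c|c}
\nu&k&T&T'\\ \hline
3&3&c_1&w\\
4&4&(2\pi-c_1)+(w-c_2)&2\pi-c_2\\
5&4&2\pi-c_1&\pi+w\\
7&5&2\pi-c_1&2\pi+w\\
6\text{ or }\ge8&\lfloor\nu/2\rfloor+1&i\pi+c_1&j\pi+w
\end{array}
\]
In the last row $i+j=\nu-k$ and $1\le i,j\le k-3$. This is possible because $2\le k-2\le\nu-k\le2k-6$. Every row satisfies $0<T,T'<(k-2)\pi\le T+T'$, so Lemmas~\ref{prism} and \ref{stable} finish the proof.
\end{proof}

\section{Curved Minkowski theorem for polyhedra}\label{thm}

The ingredients are now in place. By the \emph{marked type} of a marked polyhedron we mean the isotopy class of the cell decomposition that it induces on $\Sigma$. It records the combinatorial type together with the paths.

\begin{theorem}\label{main}
Let $L\ge4$. Let $O_1,\dots,O_L\in\SO$ be nontrivial rotations with $O_L\cdots O_1=\E$ and reduced areas $a_\ell$. Assume that:
\begin{itemize}
\item[\textnormal{(i)}] they generate a dense subgroup of $\SO$;
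\item[\textnormal{(ii)}] if $L\le6$, the $\Gamma$-orbit of their conjugacy class is infinite;
\item[\textnormal{(iii)}] if $L=5$, at most three of them are half-turns.
\end{itemize}
Then they are the face holonomies of a marked compact convex polyhedron with exactly $L$ faces. It can be taken in $\rmS^3$ if and only if $\sum a_\ell<4\pi$, and otherwise it lies in $\rmH^3$. Its face areas can be taken to be the $a_\ell$, except that when there are at least four half-turns, up to two of them may be $2\pi-a_\ell$.

The polyhedron is determined up to isometry by its marked type, the $O_\ell$, and the outward orientations $n_\ell$ of their axes.
\end{theorem}

Condition (i) is the non-degeneracy condition. It only excludes finite groups and groups that preserve a line, and for $L\ge7$ it is the only hypothesis. The orientation of an axis is fixed by the area and the sign of the curvature, unless $O_\ell$ is a half-turn.

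The recent results (D2) and (D3) serve only to pass from almost every closure to every closure. For each vector $a$ arising in the theorem, the proof gives the existence statement for almost every point of $\mathcal X_a$ from (D1) alone.

\begin{proof}
\textbf{Part one: existence.} Let $(H_\ell)\in\mathcal X_a$ be the lift of Section~\ref{criterion}. In $\SU\cong\rmS^3$, the element $H_\ell$ is at distance $a_\ell/2<\pi$ from the identity. By the triangle inequality, each $a_\ell$ is at most the sum of the others. Equality would force all the $H_\ell$ to commute, which (i) excludes. If $\sum a_\ell<4\pi$, Lemma~\ref{sph} therefore gives a spherical polyhedron with areas $a'=a$. We saw in Section~\ref{criterion} that this inequality is also necessary for a spherical realization.

Suppose $\sum a_\ell\ge4\pi$. Four half-turns with product $\E$ have their axes in a plane. Indeed, either all four axes are perpendicular to that of $O_2O_1$, or $O_2O_1=\E$ and there are at most two axes. Such a closure violates (i). Together with (iii), this shows that Proposition~\ref{hyp} applies. It gives a hyperbolic polyhedron, whose area vector we call $a'$. Where $a'_\ell\ne a_\ell$, change the sign of $H_\ell$. If this is done an odd number of times, also change the sign of the lift of a half-turn, which does not affect its trace. The closure then lifts to $\mathcal X_{a'}$.

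In both cases the lift generates a dense subgroup of $\SU$. Its orbit is infinite, by (ii) or (D3), and hence dense in $\mathcal X_{a'}$ by (D2). Lemma~\ref{transfer} gives the required polyhedron.

\textbf{Part two: uniqueness.} Let $\rho$ be the representation defined by the $O_\ell$. The polygon of $G(P)$ at a vertex develops onto the convex hull of the normals of the faces at that vertex. These normals have the form $\rho(g)n_\ell$, and the pairs $(g,\ell)$ that occur depend only on the marked type. So does the pattern in which the polygons are glued. The stated data therefore determine $G(P)$. Its cone angles determine $\kappa$ and the areas, and (G1) or (G2) determines $P$.
\end{proof}

\part{Limits of the reconstruction}

\section{Closures with no polyhedron, and closures with many}\label{sharp}

One might hope that every closure is realized, and by a single polyhedron. Both hopes fail.

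\begin{proposition}\label{limits}
Consider closures of nontrivial rotations.
\begin{itemize}
\item[\textnormal{(a)}] A closure whose rotations share an axis is not realized.
\item[\textnormal{(b)}] A closure with $L=5$ and at least four half-turns is not realized. Some of these closures satisfy \textnormal{(i)} and \textnormal{(ii)}.
\item[\textnormal{(c)}] Some closures with $L=4$ satisfy \textnormal{(i)} and are not realized.
\item[\textnormal{(d)}] A closure as in Theorem~\ref{main} is realized by infinitely many non-isometric polyhedra, if the marked type is left free.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Two adjacent faces give rotations in the holonomy group with different axes.

(b) A face whose holonomy is a half-turn has area at least $\pi$, so four such faces are impossible in $\rmS^3$. A polyhedron with five faces is a pyramid or a triangular prism, and has at least two triangular faces. In $\rmH^3$ these have area less than $\pi$, so their holonomies are not half-turns.

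For an example, choose half-turns $O_1,O_2$ with $O_2O_1$ of infinite order. Choose a half-turn $O_3$ whose axis is neither parallel nor perpendicular to that of $O_2O_1$. These generate a dense subgroup. Every rotation is a product of two half-turns, so they extend to a closure of five half-turns. The Dehn twist about the first two punctures conjugates $O_1,O_2$ by $O_2O_1$. Its powers give infinitely many values of $\Tr(O_3O_2)$.

(c) We use a finite orbit of the kind studied by Previte and Xia \cite{PX}. Take $X\in\SU$ of infinite order, and a traceless $Z$ whose axis is neither parallel nor perpendicular to that of $X$. Put $Y=ZX^{-1}$ and
\[
(H_1,H_2,H_3,H_4)=(X,\ Y,\ ZXZ^{-1},\ -ZYZ^{-1}).
\]
These multiply to the identity and generate a dense subgroup. Let $s=\Tr X$ and $t=\Tr Y$. The traces $x=\Tr H_2H_1$, $y=\Tr H_3H_2$ and $z=\Tr H_3H_1$ satisfy the Fricke relation, which here reads
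\[
x^2+y^2+xyz+(z-s^2+2)(z+t^2-2)=0 .
\]
The group $\Gamma$ acts by products of the three involutions that exchange the two roots in one variable \cite{CL}. At our point $x=y=0$, and these involutions preserve this condition. So every simple closed curve separating the punctures $\{1,3\}$ from $\{2,4\}$ has trace $s^2-2$ or $2-t^2$.

In a tetrahedron, the loop around the union of faces 1 and 3 is such a curve, and it also bounds the union of faces 2 and 4. The value $s^2-2$ forces the normals of faces 1 and 3 to be parallel along their common edge. The value $2-t^2$ forces the same for faces 2 and 4. Both are impossible.

(d) The dense orbit has infinitely many points in the neighbourhood constructed in Lemma~\ref{transfer}. Each gives a Gau{\ss} image triangulated by geodesics of length bounded away from $\pi$, and this triangulated metric determines the point. A fixed cone metric has only finitely many geodesic segments of such lengths between its cone points. So infinitely many different metrics occur.
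\end{proof}

\section{Summary}

Solutions of the curved closure equation encode compact convex polyhedra with any number of faces. Among closures of nontrivial rotations with dense image and infinite orbit, the only ones that are not realized are those with five rotations, at least four of them half-turns. For seven or more rotations, dense image alone suffices. The total reduced area separates the closures that can be realized in $\rmS^3$ from those that need $\rmH^3$. Uniqueness holds once the combinatorial type, the paths and the oriented axes are given, and fails if the marked type is left free.

\section{Outlook}

Two questions remain. First, we have not classified the closures that violate (i) or (ii): those generating finite or line-preserving groups, and the finite orbits for $L\le6$. Second, the marking in Theorem~\ref{main} is obtained from the density of an orbit, with no bound on the length of the paths. An explicit rule for choosing it would turn the theorem into an effective reconstruction procedure, and would single out a preferred polyhedron among the infinitely many of Proposition~\ref{limits}(d).

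\begin{thebibliography}{99}
\bibitem{Min} H. Minkowski, \emph{Allgemeine Lehrs\"atze \"uber die convexen Polyeder}, Nachr. Ges. Wiss. G\"ottingen (1897) 198--219.
\bibitem{Alex} A. D. Alexandrov, \emph{Convex Polyhedra}, Springer, 2005.
\bibitem{HHR} H. M. Haggard, M. Han and A. Riello, \emph{Encoding curved tetrahedra in face holonomies: a phase space of shapes from group-valued moment maps}, arXiv:1506.03053.
\bibitem{HHP} M. Han, C.-H. Hsiao and Q. Pan, \emph{Quantum group intertwiner space from quantum curved tetrahedron}, arXiv:2311.08587.
\bibitem{LP} H. Liu and Q. Pan, \emph{Holonomy reconstruction and character varieties of Lorentzian curved tetrahedra}, arXiv:2605.26410.
\bibitem{RH} I. Rivin and C. D. Hodgson, \emph{A characterization of compact convex polyhedra in hyperbolic 3-space}, Invent. Math. 111 (1993) 77--111.
\bibitem{FI} F. Fillastre and I. Izmestiev, \emph{Gauss images of hyperbolic cusps with convex polyhedral boundary}, arXiv:0908.2044.
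\bibitem{Gol} W. M. Goldman, \emph{Ergodic theory on moduli spaces}, Ann. of Math. 146 (1997) 475--507; see also W. M. Goldman and E. Z. Xia, arXiv:0901.1402.
\bibitem{GT} A. S. Golsefidy and N. Tamam, \emph{Closure of orbits of the pure mapping class group in the character variety}, Proc. Natl. Acad. Sci. USA (2025), doi:10.1073/pnas.2416120122. Full version: \texttt{mathweb.ucsd.edu/\~{}asalehig/GT\_MCG-all.pdf}; theorem numbering as quoted in \cite{BFM}.
\bibitem{BM} S. Bronstein and A. Maret, \emph{Tykhyy's conjecture on finite mapping class group orbits}, arXiv:2409.04379.
\bibitem{LF} T. Le Fils, \emph{Holonomy of complex projective structures on surfaces with prescribed branch data}, arXiv:2103.11451.
\bibitem{Tro} M. Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. 324 (1991) 793--821.
\bibitem{LT} F. Luo and G. Tian, \emph{Liouville equation and spherical convex polytopes}, Proc. Amer. Math. Soc. 116 (1992) 1119--1129.
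\bibitem{AMMNR} N. V. Abrosimov, E. Makai, Jr., A. D. Mednykh, Yu. G. Nikonorov and G. Rote, \emph{The infimum of the volumes of convex polytopes of any given facet areas is 0}, arXiv:1304.6579.
\bibitem{MP} G. Mondello and D. Panov, \emph{Spherical metrics with conical singularities on a 2-sphere: angle constraints}, arXiv:1505.01994.
\bibitem{BFM} Y. Bouilly, G. Faraco and A. Maret, \emph{Mapping class group orbit closures for Deroin--Tholozan representations}, J. Mod. Dyn. 21 (2025) 805--850.
\bibitem{LLL} Y. H. J. Lam, A. Landesman and D. Litt, \emph{Finite braid group orbits on $SL_2$-character varieties}, arXiv:2308.01376.
\bibitem{PX} J. P. Previte and E. Z. Xia, \emph{Exceptional discrete mapping class group orbits in moduli spaces}, Forum Math. 15 (2003) 949--954.
\bibitem{CL} S. Cantat and F. Loray, \emph{Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation}, Ann. Inst. Fourier 59 (2009) 2927--2978.
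\end{thebibliography}

\end{document}
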